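\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Xh}{\widehat{\mathcal X}}
\newcommand{\Mi}{\mathfrak M}
\newcommand{\MM}{\mathsf M}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\oa}{\mathsf a}
\newcommand{\ob}{\mathsf b}
\newcommand{\od}{\mathsf d}
\newcommand{\ou}{\mathsf u}
\newcommand{\ep}{\varepsilon}
\newcommand{\pile}{\pi_{\leq0}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Fock}{\Lambda^{\otimes m}}
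\newcommand{\Negut}{Negu\c{t}}

\title[Lax operators for surfaces, quivers and resonant parameters]{Nazarov--Sklyanin Lax operators for surfaces, quivers and resonant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mickler showed that the dual tautological line on the Hecke correspondence of framed sheaves on the plane acts on localized \(K\)-theory by the companion matrix of a projected q-Miura operator. We prove this theorem, and the anti-normal factorization, without localization and without a torus. The result applies to sheaves on every smooth projective surface and, with a polynomial matrix in place of the companion matrix, to the Nakajima varieties of every quiver.
On the plane we find all complex parameters at which the free-field model of the Lax operator and its shift remains valid. The condition is \(v_\alpha/v_\beta\neq q_1^iq_2^j\) for \(\alpha<\beta\) and \(i,j\geq1\).
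We also give the sharp bound on the Jordan blocks of every eigenvalue at every parameter, and diagonalize the Lax operator on the fully degenerate modules.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Lax operator of Nazarov and Sklyanin \cite{NS} generates the commuting Hamiltonians of the Macdonald functions. Mickler \cite{M} extended it to rank \(m\). His operator is multiplication by the dual tautological line on the \(K\)-theory of the Hecke correspondence of framed sheaves. He factors it in anti-normal form, computes its transfer determinant, and conjugates it to the companion matrix of the projected q-Miura operator \cite[Theorems~1.6 and~1.8--1.10]{M}.

These theorems have three restrictions. The surface is the plane, the \(K\)-theory is localized, and the parameters are generic. All three enter the proofs, which are calculations in the fixed-point basis.

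We remove the three restrictions. The method is to identify the inverse of the projected q-Miura operator with a compression of the resolvent of the Lax operator. This uses only the fact that a Hecke correspondence is a projectivization in two ways. The formulas in terms of free fields do not survive every specialization, and we determine exactly which ones they survive.

\subsection{Main results}\label{sec:main}

We work with derived algebraic stacks over \(\C\), and write \(K(X)\) for the Grothendieck group of perfect complexes. Equivariant \(K\)-theory is the case of a quotient stack. Fix a base \(B\) with a line bundle \(q_3\), and put \(R:=K(B)\).

\paragraph{Hecke towers.}
For a complex \(\Wc=[\Ec^{-1}\to\Ec^0]\) of vector bundles, \(\PP(\Wc)\) denotes the derived space of its quotient lines.

\begin{definition}[Hecke tower]\label{def:tower}
A Hecke tower is a finite or infinite sequence of \(B\)-stacks \(X_0,X_1,\dots\), with such complexes \(\Wc_n\) on \(X_n\) of ranks \(m_n\geq1\), and with the following additional data. Put \(Z_n:=\PP(\Wc_n)\) and \(Z_{-1}:=\varnothing\), and let \(\ell\) be the tautological line. For each \(n\) we are given an isomorphism \(Z_{n-1}\cong\PP(\Wc_n^\vee[1])\) over \(B\) under which \(\mathcal O(1)\) is \(q_3\ell^{-1}\). The projections are \(p^-\colon Z_n\to X_n\) and \(p^+\colon Z_{n-1}\to X_n\).
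\end{definition}

Framed sheaves on the plane form a tower. So do slope-stable sheaves on any smooth projective surface, and towers account for the Hecke correspondences at every vertex of every quiver (Section~\ref{sec:examples}).

Put \(F_n:=K(X_n)\) and \(W_n:=K(Z_n)\), with direct sums \(F\) and \(W\). The \emph{Lax operator} \(L\) is multiplication by \(\ell^{-1}\) on \(W\). In formulas over \(X_n\) we write \(m\) for \(m_n\). Put
\[
 E_k:=[\Lambda^k\Wc_n^\vee],\qquad
 \Yc(x):=\sum_{k\geq0}(-1)^kE_k\,x^{m-k},\qquad
 \beta_0:=(-1)^{m+1}(\det\Wc_n)^{-1}.
\]
On \(Z_{n-1}\) the line \(\ell':=q_3^{-1}\ell\) is a subbundle of \(\Ec_n^{-1}\) killed by the differential. The incidence space \(\widehat Z_n:=\PP([\Ec_n^{-1}/\ell'\to\Ec_n^0])\) has projections \(\pi^-\) to \(Z_{n-1}\) and \(\pi^+\) to \(Z_n\). On it, \(\ell'\) is pulled back by \(\pi^-\) and \(\ell\) by \(\pi^+\). Define
\begin{align*}
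 \oa&:=p^{-*}\colon F_n\to W_n,&
 \ep&:=\beta_0^{-1}p^-_*\colon W_n\to F_n,\\
 \ob&:=p^+_*\colon W_{n-1}\to F_n,&
 \od&:=-(q_3L)^{m+1}p^{+*}\colon F_n\to W_{n-1},\\
 S&:=-\pi^+_*\,\ell'\ell^{-1}\pi^{-*}\colon W_{n-1}\to W_n,&
 S^*&:=\beta_0^{-1}(q_3L)^m\pi^-_*\pi^{+*}\colon W_n\to W_{n-1}.
\end{align*}
The raising and lowering operators on \(F\) are
\[
 P_{d,j}:=\ob S^{d-1}L^j\oa,\qquad P^*_{d,j}:=\ep L^{j-1}(S^*)^{d-1}\od .
\]
Let \(V:=F[z^{-1}]\), with \(z^{-k}F_n\) in total degree \(n+k\). The dilation \(D\) multiplies \(z^{-k}\) by \(q_3^k\), and \(\pile\) deletes the positive powers of \(z\).

\paragraph{The two forms of the Lax operator.}
Let \(\mathcal H\) be the direct sum of the groups \(z^{-k}F_n\otimes e_j\) with \(k\geq0\) and \(0\leq j<m_n\).

\begin{theorem}[The anti-normal form]\label{thm:anti}
For every Hecke tower, the map \(\Omega\colon\mathcal H\to W\), \(z^{-k}f\otimes e_j\mapsto S^kL^j\oa f\), is an isomorphism, and
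\[
 \boxed{\;\Omega^{-1}L\,\Omega=\mathsf Q_-\,\mathsf C\,D\,\mathsf Q_+.\;}
\]
Here \(\mathsf C\) is the matrix of multiplication by \(x\) modulo \(\sum_{k<m}(-1)^kE_kx^{m-k}-\beta_0\) in the basis \(e_j=x^j\), and
\begin{align*}
 \mathsf Q_+(\xi\otimes e_j)&=\xi\otimes e_j+\pile\sum_{d\geq1}z^dP_{d,j}\,\xi\otimes e_0,\\
 \mathsf Q_-(z^{-k}f\otimes e_j)&=z^{-k}f\otimes e_j-\delta_{j0}\,z^{-k-1}\Omega^{-1}S^*\oa f .
\end{align*}
The block \(\mathbb T(x)\) of \((1-x^{-1}\Omega^{-1}L\Omega)^{-1}\) on \(\bigoplus_jF_n\otimes e_j\) is a matrix over \(F_n[[x^{-1}]]\) with \(\det(1-\mathbb T(x))=-\beta_0\Yc(x)^{-1}\).
\end{theorem}

Let \(\mathsf E(x)\) act on \(z^{-k}F\) by \(q_3^k\Yc(q_3^{-k}x)\), and put
\[
 T_+(x):=1-\pile\sum_{d,j\geq1}x^{-j}(z/q_3)^dP_{d,j}D^j,\qquad
 T_-(x):=1-\sum_{d,j\geq1}x^{-j}(q_3^{j-1}/z)^dP^*_{d,j}D^j .
\]
The \emph{projected q-Miura operator} of the tower is \(\Mi(x):=T_+(x)\,\mathsf E(x)\,T_-(x)\). On each total degree of \(V\) it is a priori a Laurent series in \(x^{-1}\). Put \(\ou:=L\oa\), and define \(U\colon V\to W\) by \(U(z^{-k}f):=S^k\ou f\).

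\begin{theorem}[The q-Miura form]\label{thm:miura}
\leavevmode
\begin{enumerate}
\item[(i)] For every Hecke tower, \(\Mi(x)\) is a polynomial in \(x\) on each total degree, and the sequence
\[
 \boxed{\;0\longrightarrow V[x]\xrightarrow{\;\Mi(x)\;}V[x]
 \xrightarrow{\;x^i\xi\,\mapsto\,L^iU\xi\;}W\longrightarrow0\;}
\]
is exact.
\item[(ii)] Suppose that all \(m_n\) equal \(m\). Then \(\Mi(x)D^{m-1}=x^m-\sum_{k=1}^mx^{m-k}\Xh_k\) for operators \(\Xh_k\) on \(V\). On \(V^m\) put
\[
 \MM(\xi_1,\dots,\xi_m):=\Bigl(\sum_k\Xh_k\xi_k,\xi_1,\dots,\xi_{m-1}\Bigr),\qquad
 \Delta:=\operatorname{diag}(1,q_3^{-1},\dots,q_3^{1-m}).
\]
There is an explicit graded isomorphism \(\Theta\colon V^m\to W\) with \(L\Theta=\Theta\MM\) and \(S\Theta=\Theta z^{-1}\Delta\).
\end{enumerate}
\end{theorem}

Both theorems remain true after any change of scalars \(R\to R'\).

\paragraph{The Fock model.}
Now take the moduli spaces \(\mathcal M(m,n)\) of framed sheaves on the plane, modulo the torus, with \(\Wc_n\) the derived fibre of the universal sheaf at the origin. Then \(R=\mathbb Z[q_1^{\pm1},q_2^{\pm1},v_1^{\pm1},\dots,v_m^{\pm1}]\) and \(q_3=(q_1q_2)^{-1}\). The fixed points of \(\mathcal M(m,n)\) are the \(m\)-tuples of partitions \(\bl\) of size \(n\). Their number is \(p_m(n)\), which is zero for \(n<0\). The fixed points of \(Z_n\) are the pairs \((\bl,a)\) with \(a\) an addable corner. The box \(a=(i,j)\) of colour \(\alpha\), with \(i,j\geq0\), has content \(c_a=v_\alpha^{-1}q_1^{-i}q_2^{-j}\), and this is the weight of \(L\) at \((\bl,a)\).

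Let \(\Fock\) be the ring of symmetric functions over \(R\) in \(m\) alphabets. Write \(p_k^{(\alpha)}\) for the power sums and \(\partial_{\alpha,k}\) for the corresponding derivatives. Put
\begin{gather*}
 \Gamma_\alpha(z):=\exp\Bigl(-\sum_{k\geq1}(1-q_1^{-k})(1-q_2^{-k})\,p_k^{(\alpha)}\frac{z^k}{k}\Bigr),\\
 \eta_\alpha(z):=\Gamma_\alpha(z)\exp\Bigl(\sum_{k\geq1}z^{-k}
 \Bigl(\partial_{\alpha,k}+(1-q_3^{-k})\sum_{\beta>\alpha}\partial_{\beta,k}\Bigr)\Bigr),\\
 \Xc^{(k)}(z):=\sum_{\alpha_1<\dots<\alpha_k}
 \frac{{:}\eta_{\alpha_1}(z)\eta_{\alpha_2}(q_3z)\cdots\eta_{\alpha_k}(q_3^{k-1}z){:}}{v_{\alpha_1}\cdots v_{\alpha_k}},
 \qquad
 \Xh_k^{\ff}:=(-1)^{k+1}\pile D^k\Xc^{(k)}(z).
\end{gather*}
The colons place the derivatives on the right. The exponentials are plethystic multiplications and translations with integer coefficients, so they preserve \(\Fock\). These are the operators of \cite{M}, whose power sums equal \((q_2^{-k}-1)q_3^{(\alpha-m)k}p_k^{(\alpha)}\) in our notation. Let \(\MM^\ff\) be the companion matrix of the \(\Xh^\ff_k\). Let \(\jmath\) be the isomorphism of \cite{BCS,M} from the Fock space to \(F\), which is defined after localization.

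For a parameter \(s=(q_1,q_2,v_1,\dots,v_m)\in(\C^\times)^{m+2}\), a subscript \(s\) denotes the tensor product over \(R\) with \(\C\).

\begin{theorem}[The range of the Fock model]\label{thm:range}
\leavevmode
\begin{enumerate}
\item[(i)] The map \(\jmath\) sends \(\Fock\) into \(F\). Up to a unit of \(R\), its determinant in degree \(n\) is
\[
 \prod_{\alpha<\beta}\ \prod_{i,j\geq1}\bigl(1-q_1^iq_2^j\,v_\beta/v_\alpha\bigr)^{p_m(n-ij)} .
\]
\item[(ii)] Let \(s\) be any parameter. A graded isomorphism \((\Fock_s[z^{-1}])^m\to W_s\) that carries \(\MM^\ff\) to \(L\) and \(z^{-1}\Delta\) to \(S\) exists if and only if
\begin{equation}\label{eq:range}
 \boxed{\;v_\alpha/v_\beta\neq q_1^iq_2^j\quad\text{for all }\alpha<\beta\text{ and }i,j\geq1.\;}
\end{equation}
In that case \(\Theta\jmath\) is such an isomorphism.
\end{enumerate}
\end{theorem}

Roots of unity are allowed, and in rank one there is no condition. Suppose that \(q_1^iq_2^j\neq1\) for all \(i,j\geq1\). Then the relation \(v_\alpha/v_\beta\in\{q_1^iq_2^j:i,j\geq1\}\) is a strict partial order, so every choice of framing weights satisfies \eqref{eq:range} after a permutation. Permuting the weights does not change \((W_s;L,S)\).

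\paragraph{The spectrum at resonance.}
Let \(w(c)\) be the supremum, over all \(\bl\), of the number of addable corners of \(\bl\) with content \(c\) at \(s\).

\begin{theorem}[Jordan blocks]\label{thm:jordan}
Let \(s\) be any parameter.
\begin{enumerate}
\item[(i)] The supremum of the sizes of the Jordan blocks of \(L\) on \(W_s\) with eigenvalue \(c\) is \(w(c)\). If \(q_1,q_2\neq1\), the same holds for \(\MM^\ff\). In particular, \(L\) is diagonalizable if and only if \(q_1^i\neq q_2^j\) for all \(i,j\geq1\) and \(v_\alpha/v_\beta\notin q_1^{\mathbb Z}q_2^{\mathbb Z}\) for all \(\alpha\neq\beta\).
\item[(ii)] Suppose that \(q_1^i\neq q_2^j\) for all \(i,j\geq1\), and that \(v_\alpha/v_\beta\in q_1^{\mathbb Z}q_2^{\mathbb Z}\) only when \(v_\alpha=v_\beta\). Then every Jordan block of \(L\) with eigenvalue \(c\) has size \(w(c)\).
\end{enumerate}
\end{theorem}

Draw the box \((i,j)\) as the unit square with opposite vertices \((i,j)\) and \((i+1,j+1)\). The \emph{path} of a partition runs from \((\infty,0)\) to \((0,\infty)\), along the axes and the outer boundary of its diagram.

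For the last theorem let \(q_1,q_2\in\C^\times\) be multiplicatively independent, and let \(v_\alpha=q_1^{i_\alpha}q_2^{j_\alpha}\) for integers \(i_1<\dots<i_m\) and \(j_1<\dots<j_m\). Translate the path of colour \(\alpha\) by \((i_\alpha,j_\alpha)\), and give the vertex \((i,j)\) the content \(q_1^{-i}q_2^{-j}\). Call \(\bl\) \emph{disjoint} if no vertex lies on two of its paths, and \emph{tangent} if exactly one vertex does.

\begin{theorem}[Fully degenerate modules]\label{thm:degenerate}
Let \(M\subset\Fock_s\) be generated from \(1\) by the modes of the currents \(\Xc^{(k)}(z)\). Then \(\MM^\ff\) is diagonalizable on \((M[z^{-1}])^m\). Its eigenvalues in total degree \(N\), with multiplicity, are the contents of the addable corners of the disjoint tuples of size \(N\), together with the contents of the common vertices of the tangent tuples of size \(N\).
\end{theorem}

Two questions remain open. We do not determine all Jordan multiplicities outside the case of Theorem~\ref{thm:jordan}(ii). We also do not classify the parameters at which \(L\) and \(\MM^\ff\) are conjugate when the shift is forgotten. Section~\ref{sec:ranktwo} shows that even this weaker property can fail for every ordering of the weights.

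\subsection{Relation to the literature}

For the plane at generic parameters, Theorems~\ref{thm:anti} and~\ref{thm:miura} are due to Mickler \cite{M}. The spectral theorem for Jack functions is in \cite{MM}. The sequel \cite{M2} gives an exchange relation and a second polynomial model, and compares them with the localized \(K\)-theory of the plane.

Our geometric input is the projectivization formula of Jiang \cite{Jiang}. Its iteration, which is the bijectivity of \(\Omega\), is known for surfaces \cite{JLZ}, as is the excess formula in Lemma~\ref{lem:shift}(i) \cite{N2}. The definition of \(\Mi(x)\) is modelled on the factorization of the \(W\)-currents by \Negut{} \cite{N1,N3}, who also proved on surfaces that his currents vanish above degree \(m\). What is new in Theorem~\ref{thm:miura} is the integral identification of the cokernel for surfaces and quivers, and the polynomiality for variable rank. Writing the inverse of a matrix polynomial as a compressed resolvent is a classical device \cite{GLR}.

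The factors in Theorem~\ref{thm:range}(i) are half of the framing factors in the Kac determinant of Ohkubo \cite{O}. For \(m=1\), an integral model by symmetric functions also follows from the work of Haiman \cite{H}. Lemma~\ref{lem:cells} adapts arguments of Nakajima \cite{Nak2}, and an analogous integral theory in cohomology is in \cite{BFN}. The main point of Theorem~\ref{thm:range}(ii) is its converse, which rules out every isomorphism and not only \(\Theta\jmath\). Modules with a basis of disjoint tuples were constructed in \cite{FFJMM}. The new part of Theorem~\ref{thm:degenerate} is the Lax spectrum.

\paragraph{Organization.}
Section~\ref{sec:hecke} derives the relations of a tower and gives the examples. Section~\ref{sec:forms} proves Theorems~\ref{thm:miura} and~\ref{thm:anti}. Section~\ref{sec:horizontal} proves Theorem~\ref{thm:range}. Section~\ref{sec:spectrum} proves the two spectral theorems and ends with examples in rank two.

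\section{The Hecke correspondence}\label{sec:hecke}

\subsection{The shift}

We use two theorems of Jiang \cite[Section~1.2]{Jiang}, which hold over an arbitrary base. First, if \(\Wc\) has rank \(m\geq1\) and \(p\) is the projection from \(\PP(\Wc)\), then
\begin{equation}\label{eq:serre}
 p_*1=1,\qquad
 p_*\ell^{-j}=(-1)^{m+1}(\det\Wc)^{-1}[\operatorname{Sym}^{j-m}\Wc^\vee]\quad(j\geq1),
\end{equation}
where negative symmetric powers are zero. Second, \(\Phi=\pi^+_*\pi^{-*}\) is fully faithful, and there is a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
 \operatorname{Perf}Z_n=\bigl\langle\Phi\operatorname{Perf}Z_{n-1},\
 \ell\otimes p^{-*}\operatorname{Perf}X_n,\ \dots,\ \ell^m\otimes p^{-*}\operatorname{Perf}X_n\bigr\rangle .
\end{equation}

\begin{lemma}\label{lem:shift}
In every Hecke tower the following hold over \(X_n\).
\begin{enumerate}
\item[(i)] \(LS=q_3SL+\ou\ob\).
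\item[(ii)] \(\ep(x-L)^{-1}\ou=\Yc(x)^{-1}\), and \(SW_{n-1}\) is the common kernel of the \(\ep L^i\), \(0\leq i<m\).
\item[(iii)] \(S^*S=1\), \(S^*L^j\oa=0\) for \(1\leq j\leq m\), and \(S^*L^{m+1}\oa=\od\).
\item[(iv)] For \(J=\{0,\dots,m-1\}\) and for \(J=\{1,\dots,m\}\), the map \(F_n^J\oplus W_{n-1}\to W_n\) given by \(((f_j),w)\mapsto\sum_jL^j\oa f_j+Sw\) is bijective.
\item[(v)] \(S^*L=q_3LS^*+\od\ep\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inside \(\PP(\Ec^0)\) over \(Z_{n-1}\), the derived fibre product \(Z_{n-1}\times_{X_n}Z_n\) is the zero locus of a section of \(\operatorname{Hom}(\Ec^{-1},\ell)\). The space \(\widehat Z_n\) is the zero locus of the same section in the subbundle \(\operatorname{Hom}(\Ec^{-1}/\ell',\ell)\). The Koszul complexes exhibit the structure sheaf of the fibre product as an extension of \(\mathcal O_{\widehat Z_n}\) by \(\ell'\ell^{-1}\mathcal O_{\widehat Z_n}[1]\). Base change gives
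\[
 \oa\ob=\pi^+_*(1-\ell'\ell^{-1})\pi^{-*}=S-q_3L^{-1}SL .
\]

(iii) The map \(\pi^-\) is the projectivization of a complex of class \(\Wc_n+\ell'\) and rank \(m+1\). By \eqref{eq:serre}, \(\pi^-_*\ell^{-j}\) is zero for \(1\leq j\leq m\) and is \(-\beta_0/\ell'\) for \(j=m+1\). This gives the last two identities.

The map \(\pi^+\) exhibits \(\widehat Z_n\) as the zero locus of \(\ell'\to\ker(\Ec^0\to\ell)\) in the bundle of lines \(\ell'\subset\Ec^{-1}\) over \(Z_n\). Its relative tangent class is \((\ell-\Wc_n)/\ell'-1\). By Grothendieck duality, the right adjoint of \(\Phi\) acts on \(K\)-theory by
\[
 \Phi^R=(-1)^m\det\Wc_n\cdot(\ell')^{1-m}\,\pi^-_*\,\ell^{-1}\pi^{+*}.
\]
We have \(S=-\ell^{-1}\Phi\,\ell'\) and \(S^*=-(\ell')^{-1}\Phi^R\ell\). Full faithfulness gives \(S^*S=1\).

(ii) The first formula is \eqref{eq:serre}. The vanishing of \(\pi^-_*\ell^{-i-1}\) gives \(\ep L^iS=0\) for \(0\leq i<m\). By \eqref{eq:sod}, \(W_n\) is the sum of \(SW_{n-1}\) and the \(L^{-j}\oa F_n\) with \(0\leq j<m\). The matrix \((\ep L^{i-j}\oa)_{0\leq i,j<m}\) is triangular with diagonal entries \(\beta_0^{-1}\). So the common kernel is exactly \(SW_{n-1}\).

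(iv) By \eqref{eq:serre}, the matrix \((\ep L^{i+j}\oa)\), with \(0\leq i<m\) and \(j\in J\), is invertible for both sets \(J\). Now use (ii) and the injectivity of \(S\).

(v) Evaluate both sides on the summands in (iv) with \(J=\{1,\dots,m\}\). Both give \(\delta_{jm}\od\) on \(L^j\oa\), and \(q_3L\) on \(S\).
\end{proof}

Iterating (i) and (v) gives
\begin{equation}\label{eq:iterated}
 \begin{aligned}
 LS^k&=q_3^kS^kL+\sum_{0\leq i<k}q_3^iS^i\ou\ob S^{k-1-i},\\
 (S^*)^kL&=q_3^kL(S^*)^k+\sum_{0\leq i<k}q_3^i(S^*)^{k-1-i}\od\ep(S^*)^i .
 \end{aligned}
\end{equation}
Iterating (iv) shows that every \(w\in W_N\) has a unique expansion
\begin{equation}\label{eq:expansion}
 w=\sum_{k=0}^N\ \sum_{j=1}^{m_{N-k}}S^kL^j\oa f_{k,j},\qquad f_{k,j}\in F_{N-k}.
\end{equation}

\subsection{Examples}\label{sec:examples}

\paragraph{Surfaces.}
Let \(B\) be a smooth polarized projective surface. Fix a rank \(m\geq1\) and a first Chern class. The second Chern class of a slope-stable torsion-free sheaf is bounded below, say by \(n_0\). Let \(X_n\) be the product of \(B\) with the derived stack of such sheaves with \(c_2=n_0+n\), and let \(\Wc_n\) be the universal sheaf. A modification at a point preserves slope stability. The space of inclusions of colength one is both \(\PP(\Wc_n)\) and \(\PP(\Wc_{n+1}^\vee[1])\) \cite[Section~1.4]{Jiang}, \cite{N2}. This is a tower of constant rank with \(q_3=\omega_B^{-1}\).

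\paragraph{Quivers.}
Take a quiver and a vertex \(i\) with \(g\) loops. Fix the framing and the dimensions at the other vertices. Let \(X_n\) be the Nakajima variety \cite{Nak1} of representations generated by the framing with \(\dim\mathcal V_i=n\), modulo any group of its usual symmetries. Let \(\Wc_n\) be the tautological complex
\[
 q_3^{-1}\mathcal V_i\longrightarrow\C^{w_i}\oplus\bigoplus_{j\to i}\mathcal V_j\longrightarrow\mathcal V_i ,
\]
where the sum is over the arrows of the doubled quiver and \(q_3^{-1}\) is the weight of the moment map. The second map is surjective, and passing to its kernel leaves two terms.

Both \(\PP(\Wc_{n-1})\) and \(\PP(\Wc_n^\vee[1])\) classify a point of \(X_n\) with a line \(\ell\subset\mathcal V_i\) killed by all arrows. Their derived structures agree. Indeed, in the smooth space of such pairs without relations, both are cut out by the moment map, with its \(i\)-th component regarded as a map \(\mathcal V_i/\ell\to\mathcal V_i\).

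We have \(m_{n+1}-m_n=2g-2\). If \(g\geq1\), all ranks are positive as soon as one correspondence is nonempty. The Jordan quiver gives the tower of the plane. If \(g=0\), the correspondences with \(m_n\geq1\) form a finite tower. The others belong to the tower read in the opposite direction, with the complexes \(\Wc_{n+1}^\vee[1]\) and the Lax operator \((q_3L)^{-1}\).

\section{Explicit forms of the Lax operator}\label{sec:forms}

This section uses only \eqref{eq:serre} and Lemma~\ref{lem:shift}, which are preserved by a change of scalars.

\subsection{The q-Miura form}

We work on a fixed total degree \(N\), with Laurent series in \(x^{-1}\). Define \(U^*\colon W\to V\) by \(U^*:=\sum_kz^{-k}\ep(S^*)^k\). In the expansion \eqref{eq:expansion} it reads off the top coordinates,
\[
 U^*w=\sum_kz^{-k}f_{k,m_{N-k}} .
\]
Put \(\rho_k:=(x-q_3^kL)^{-1}\), and define
\[
 U_x(z^{-k}f):=S^k\rho_k\ou f,\qquad U_x^*:=\sum_kz^{-k}\ep\rho_k(S^*)^k .
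\]

\begin{proposition}\label{prop:resolvent}
\(U^*(x-L)^{-1}U=\Mi(x)^{-1}\).
\end{proposition}

\begin{proof}
Summing over \(j\) in the definition of \(T_\pm\) gives
\begin{align*}
 T_+(z^{-k}f)&=z^{-k}f-\sum_{0\leq i<k}q_3^iz^{-i}\,\ob S^{k-1-i}\rho_k\ou f,\\
 T_-(z^{-i}f)&=z^{-i}f-\sum_{k>i}q_3^iz^{-k}\,\ep\rho_k(S^*)^{k-1-i}\od f .
\end{align*}
So \eqref{eq:iterated} says that
\begin{equation}\label{eq:halves}
 (x-L)U_x=UT_+,\qquad U_x^*(x-L)=T_-U^* .
\end{equation}
Consequently,
\[
 T_-U^*(x-L)^{-1}UT_+=U_x^*UT_+=T_-U^*U_x .
\]
Since \(S^*S=1\) and \(S^*\ou=0\), the middle expression never increases the degree in \(z^{-1}\). Since \(\ep S=0\), the last expression never decreases it. The operator therefore preserves each \(z^{-k}F\). Its block there is \(\ep\rho_k\ou=q_3^{-k}\Yc(q_3^{-k}x)^{-1}\), so it equals \(\mathsf E(x)^{-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:miura}]
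(i) Put
\[
 \theta(x)=\sum_i\theta_ix^i:=(x-L)^{-1}U\,\Mi(x)=U_x\,\mathsf E(x)\,T_-(x).
\]
Then \(U^*\theta(x)=1\) by Proposition~\ref{prop:resolvent}, and each \(\theta_{i-1}-L\theta_i\) takes values in \(UV\).

We claim that \(\theta(x)\) is a polynomial. The \emph{level} of a nonzero \(w\) is the largest \(j\) for which some \(f_{k,j}\) in \eqref{eq:expansion} is nonzero. By \eqref{eq:iterated},
\begin{equation}\label{eq:level}
 Lw\equiv\sum_{k,j}q_3^kS^kL^{j+1}\oa f_{k,j}\pmod{UV}.
\end{equation}
If \(U^*w=0\), the right side is again of the form \eqref{eq:expansion}. Every element of \(Lw+UV\) is then nonzero, and has level one more than \(w\).

Suppose that \(\theta_i\xi\neq0\) for some \(i<0\). The vectors \(\theta_i\xi,\theta_{i-1}\xi,\dots\) all lie in \(\ker U^*\), so their levels increase without bound. This is impossible in \(W_N\), which proves the claim. Since \(U\Mi=(x-L)\theta\) and \(U\) is injective, \(\Mi\) is a polynomial too.

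The map \(\Mi\) is injective because it is invertible as a Laurent series. The map to \(W\) is surjective by \eqref{eq:level} and induction on the level. A polynomial \(\xi(x)\) lies in its kernel exactly when \((x-L)^{-1}U\xi(x)\) is a polynomial. This holds for \(\xi=\Mi\zeta\) with \(\zeta\) a polynomial, since the series is then \(\theta\zeta\). Conversely, if it holds, applying \(U^*\) shows that \(\Mi^{-1}\xi\) is a polynomial.

(ii) In constant rank,
\begin{equation}\label{eq:gauss}
 x^{-m}\Mi(x)D^{m-1}=T_+(x)\cdot\sum_{k\geq0}(-x)^{-k}E_kD^k\cdot D^{1-m}T_-(x)D^{m-1},
\end{equation}
which is \(1+O(x^{-1})\). So \(\Mi D^{m-1}\) is monic of degree \(m\). Write \(\theta(x)D^{m-1}=\sum_{j=1}^mx^{m-j}\Theta_j\), and put \(\Theta(\xi_1,\dots,\xi_m):=\sum_j\Theta_j\xi_j\). The identity \((x-L)\theta=U\Mi\) becomes
\[
 \Theta_1=U,\qquad L\Theta_j=\Theta_{j+1}+U\Xh_j,\qquad\Theta_{m+1}=0 .
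\]
Thus \(L\Theta=\Theta\MM\). Part (i) and division by a monic polynomial give \(W=\bigoplus_{j<m}L^jUV\). The recursion is unitriangular with respect to this sum, so \(\Theta\) is bijective.

Finally, the definitions give \(U_{q_3x}z^{-1}=q_3^{-1}SU_x\), \(\mathsf E(q_3x)z^{-1}=q_3z^{-1}\mathsf E(x)\) and \(T_-(q_3x)z^{-1}=z^{-1}T_-(x)\). Hence \(\theta(q_3x)z^{-1}=S\theta(x)\), that is, \(S\Theta_j=q_3^{1-j}\Theta_jz^{-1}\).
\end{proof}

In constant rank, the decomposition \(W=\bigoplus_{j<m}L^jUV\) shows that the \(\Xh_k\) are the unique operators on \(V\) with
\begin{equation}\label{eq:relation}
 L^mU=\sum_{k=1}^mL^{m-k}U\Xh_k .
\end{equation}
Call a graded \(R\)-submodule \(M\) of \(F\otimes_RR'\) \emph{stable} if the \(\Xh_k\) preserve \(M[z^{-1}]\).

\begin{lemma}\label{lem:stable}
\(M\) is stable if and only if it is preserved by \(P_{d,j}\), \(P^*_{d,j}\) and \(E_j\) for all \(d,j\geq1\).
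\end{lemma}

\begin{proof}
Consider the coefficient of \(x^{-j}\) in \eqref{eq:gauss}. Its entries between powers of \(z\) are unit multiples of \(P_{d,j}\), \(E_j\) and \(P^*_{d,j}\), plus combinations of products of such operators with smaller \(j\). Every \(d\) occurs. Now use induction on \(j\).
\end{proof}

\subsection{The anti-normal form}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
The map \(\Omega\) is bijective by Lemma~\ref{lem:shift}(iv). By \eqref{eq:serre}, each \(\ep L^i\) with \(0\leq i<m\) kills the left side of
\[
 \oa\beta_0-\sum_{k<m}(-1)^kL^{m-k}\oa E_k=SS^*\oa\beta_0 ,
\]
so the equality follows from Lemma~\ref{lem:shift}(ii) and (iii). Together with Lemma~\ref{lem:shift}(i), it gives the matrix of \(L\) on \(W_n\cong F_n^m\oplus W_{n-1}\), for \(J=\{0,\dots,m-1\}\):
\[
 L=\begin{pmatrix}1&0\\-S^*\oa\,e_0^{\mathsf T}&1\end{pmatrix}
   \begin{pmatrix}\mathsf C&0\\0&q_3L\end{pmatrix}
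   \begin{pmatrix}1&e_0\ob\\0&1\end{pmatrix}.
\]
Insert the factorization of \(L\) on \(W_{n-1}\) and use \(\ob\Omega(z^{-k}f\otimes e_j)=P_{k+1,j}f\). This proves the boxed formula by induction on \(n\).

For the determinant we use column operations, as in \cite{M}. The coordinate of \(z^0e_0\) is \(p^-_*\), so \(\mathbb T_{00}=1+\beta_0\Yc^{-1}\) by \eqref{eq:serre}. The columns \(t_j\) of \(1-\mathbb T\) satisfy \(t_{j+1}=e_{j+1}+xt_j\). Hence the determinant is \(\det(t_0,e_1,\dots,e_{m-1})=1-\mathbb T_{00}\).
\end{proof}

The factorization is the block Gauss decomposition of \(L\) for the powers of \(z^{-1}\). Such a decomposition is unique, so on the plane it has the same factors as \cite[Theorem~1.8]{M}.

\section{The horizontal realization}\label{sec:horizontal}

From now on we consider the plane, and \(\doteq\) means equality up to a unit of \(R\). Put
\[
 N_{\lambda,\mu}(t):=\prod_{(i,j)\in\lambda}\bigl(1-t\,q_1^{\lambda'_{j+1}-i}q_2^{j+1-\mu_{i+1}}\bigr)
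 \prod_{(i,j)\in\mu}\bigl(1-t\,q_1^{i+1-\mu'_{j+1}}q_2^{\lambda_{i+1}-j}\bigr),
\]
and write \(N_{\alpha\beta}(\bl):=N_{\lambda^{(\alpha)},\lambda^{(\beta)}}(v_\alpha/v_\beta)\). The cotangent weights at \(\bl\) are the monomials \(\chi\) in the factors \(1-\chi\) of \(\prod_{\alpha,\beta}N_{\alpha\beta}(\bl)\) \cite{NY}.

Our shift is \(F_n\)-linear and satisfies Lemma~\ref{lem:shift}(i). These properties determine it after localization \cite[proof of Lemma~2.5]{M}, so it is the shift of \cite{M}. We use the following results on the localized graded isomorphism \(\jmath\), which has \(\jmath(1)=1\).
\begin{enumerate}
\item[(M1)] The operators \(\jmath\Xh_k^\ff\jmath^{-1}\) satisfy \eqref{eq:relation} \cite[Corollary~5.1]{M}. Hence they equal \(\Xh_k\).
\item[(M2)] \(\jmath^{-1}(1+\sum_dz^dP_{d,0})\jmath\) is multiplication by \(\prod_\alpha\Gamma_\alpha(q_3^{\alpha-m}z)\) \cite[Theorem~3.8(i)]{M}.
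\item[(M3)] The class \([\bl]\) of a fixed point satisfies
\[
 \jmath^{-1}[\bl]\doteq\prod_{\alpha<\beta}N_{\alpha\beta}(\bl)
 \prod_{b\in\bl}\bigl(1-q_1^{\operatorname{leg}(b)+1}q_2^{-\operatorname{arm}(b)}\bigr)\,P_\bl
\]
\cite[Proposition~3.1]{M}, \cite{BCS}. The generalized Macdonald functions \(P_\bl\) are unitriangular in the monomial basis of the alphabets of \cite{M}.
\end{enumerate}

\subsection{The Fock lattice}

Call a monomial \emph{positive} if its first nonzero exponent, in the order \(q_1,q_2,v_1,\dots,v_m\), is positive.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[(i)] \(F_n\) is a free \(R\)-module. In any basis, the classes \([\bl]\) have determinant \(\doteq\prod_\bl\prod_\chi(1-\chi)\), where \(\chi\) runs over the positive cotangent weights at \(\bl\).
\item[(ii)] For \(n\geq1\), the map \((P^*_{d,j})_{d\leq n,\,j\leq m}\colon F_n\to\bigoplus_dF_{n-d}^m\) has an \(R\)-linear left inverse.
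\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space \(\mathcal M(m,n)\) is projective over the Uhlenbeck space, whose coordinate ring has finitely many generators, all of positive weight. Choose a cocharacter that realizes our signs on these generators and on the cotangent weights. It contracts the Uhlenbeck space to the origin. So the Bia\l ynicki-Birula cells \(C_\bl\) pave \(\mathcal M(m,n)\), and the opposite cells \(C^-_\bl\) pave the projective fibre \(\mathfrak L\) over the origin (compare \cite{NY}).

The structure sheaves of the closures \(\overline{C_\bl}\) form a basis of \(F_n\). The coordinates on \(C_\bl\) carry the positive weights. By the Koszul resolution, the classes \([\bl]\) are triangular in this basis, with the stated diagonal entries.

(ii) The functionals \(f\mapsto\chi(\overline{C^-_\bl},f)\) are unitriangular against the same basis. Indeed, the closures \(\overline{C_\bl}\) and \(\overline{C^-_\bl}\) meet transversally in one point, and the other nonempty intersections respect the order of the cells. So these functionals form a basis of the dual of \(F_n\).

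A point of \(\mathfrak L\) is a subsheaf of the trivial bundle whose quotient is supported at the origin. For \(n\geq1\) it can be enlarged there, so the preimage \(\mathfrak L'\subset Z_{n-1}\) of \(\mathfrak L\) maps onto \(\mathfrak L\). Over the locus where the fibres have a given dimension, this map is an equivariant projective bundle. The localization sequence and induction over these loci show that pushforward from \(\mathfrak L'\) to \(\mathfrak L\) is surjective on Grothendieck groups of equivariant coherent sheaves.

By the projection formula, each of our functionals factors through \(p^{+*}\). Hence \(p^{+*}\), and with it \(\od\), has a left inverse. Finally, by Lemma~\ref{lem:shift} and its proof, the maps \(\ep L^{j-1}(S^*)^{d-1}\) identify \(W_{n-1}\) with \(\bigoplus_dF_{n-d}^m\).
\end{proof}

Apply Lemmas~\ref{lem:stable} and~\ref{lem:cells}(ii) to a vector of lowest degree in a stable subspace. This shows, for every parameter \(s\), that
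\begin{equation}\label{eq:cocyclic}
 \text{every nonzero stable subspace of }F_s\text{ contains }1 .
\end{equation}

For \(\alpha\neq\beta\), let \(d(k,l)\) be the number of factors \(1-q_1^kq_2^lv_\alpha/v_\beta\) in \(\prod_{|\bl|=n}N_{\alpha\beta}(\bl)\). It does not depend on \(\alpha\) and \(\beta\).

\begin{lemma}\label{lem:paths}
The difference \(d(k,l)-d(-k,-l)\) is \(p_m(n-kl)\) if \(k,l\geq1\), and is zero if \(kl\leq0\).
\end{lemma}

\begin{proof}
Take the path of \(\lambda=\lambda^{(\alpha)}\), and the path of \(\mu=\lambda^{(\beta)}\) translated by \((k,l)\). Each has one vertex on every diagonal \(j-i=t\). Let \(h(t)\) be the row of the second vertex minus the row of the first. Then \(h\) changes by at most one in each step, and it equals \(l\) for \(t\ll0\) and \(k\) for \(t\gg0\).

If \(k\geq1\), only the first product in \(N_{\lambda,\mu}\) contributes. The equations \(\lambda'_{j+1}=i+k\) and \(j+1=\mu_{i+1}+l\) say that a horizontal step of the first path and a vertical step of the second end at the same vertex. So the factors correspond to the steps of \(h\) from \(1\) to \(0\). If \(k\leq0\), the factors of the second product correspond in the same way to the steps from \(0\) to \(1\). In both cases we count the bounded maximal intervals on which \(h>0\). There is one extra factor when \(k,l\geq1\) and the paths meet.

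After exchanging \(\lambda\) and \(\mu\), the bounded intervals counted by \(d(-k,-l)\) are those on which \(h<0\). Exchanging the two paths over one bounded interval reverses the sign of \(h\) there and preserves \(|\bl|\). So the bounded intervals cancel in the difference.

For \(k,l\geq1\) it remains to count the tuples whose two paths meet. Exchange the tails after the first meeting, as in the Lindstr\"om--Gessel--Viennot lemma. This gives the paths of two partitions translated by \((k,0)\) and \((0,l)\), and it lowers the total size by \(kl\). Any two such paths meet, so the exchange is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
By (M1), the \(R\)-module \(\jmath\Fock\) is stable. Let \(f\) belong to its part of degree \(n\geq1\). By Lemma~\ref{lem:stable} and induction on \(n\), all \(P^*_{d,j}f\) lie in \(F\). Lemma~\ref{lem:cells}(ii) gives \(f\in F_n\).

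The change of alphabets is diagonal in the power sums. By (M3), the vectors \(\jmath^{-1}[\bl]\) have, in a basis of \(\Fock\), the determinant
\[
 \prod_{|\bl|=n}\Bigl(\prod_{\alpha<\beta}N_{\alpha\beta}(\bl)
 \prod_{b\in\bl}\bigl(1-q_1^{\operatorname{leg}(b)+1}q_2^{-\operatorname{arm}(b)}\bigr)
 \prod_{k\text{ a part of }\bl}(1-q_2^k)\Bigr)
\]
up to a unit. We must divide the determinant of Lemma~\ref{lem:cells}(i) by this one.

The positive weights in \(N_{\alpha\alpha}\) are all the \(q_1^{\operatorname{leg}+1}q_2^{-\operatorname{arm}}\), together with \(q_2^{\operatorname{arm}+1}\) for the boxes with leg zero. Over all \(\bl\) of size \(n\), the number of boxes with leg zero and arm \(k-1\) is \(m\sum_{i\geq1}p_m(n-ik)\). This is also the number of parts equal to \(k\). So all factors without framing weights cancel.

Let \(\alpha<\beta\) and \(\chi=q_1^kq_2^lv_\beta/v_\alpha\). The denominator contains \(1-\chi\doteq1-\chi^{-1}\) to the power \(d(-k,-l)\). The numerator contains it to the power \(d(k,l)\) if \(\chi\) is positive, and \(d(-k,-l)\) otherwise. Lemma~\ref{lem:paths} gives the stated product.
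\end{proof}

\subsection{The converse}

Under \eqref{eq:range} the map \(\jmath_s\) is bijective, and Theorem~\ref{thm:miura}(ii) gives the required isomorphism. For the converse we first show that \(L\) and \(S\) determine the Fock space inside the companion model.

On \(W^\ff:=(\Fock_s[z^{-1}])^m\) write \(L=\MM^\ff\), \(S=z^{-1}\Delta\), \(\ou f=(f,0,\dots,0)\) and \(\oa=L^{-1}\ou\). The inverse exists over \(R\), because \(\det\MM^\ff\) is a product of contents in each degree. Put
\[
 \Xc(\xi):=\sum_k(-1)^{k+1}D^k\Xc^{(k)}(z)\,\xi_k ,
\]
with no projection. Then \(\Xc(S\xi)=q_3z^{-1}\Xc(\xi)\), and the first coordinate of \(L\xi\) is \(\pile\Xc(\xi)\). It follows that Lemma~\ref{lem:shift}(i) holds on \(W^\ff\), with
\begin{equation}\label{eq:bff}
 \ob S^{d-1}\xi=q_3^d\,[z^d]\,\Xc(\xi),\qquad d\geq1 .
\end{equation}

\begin{lemma}\label{lem:recover}
Let \(q_1,q_2\neq1\). If a homogeneous \(w\in W^\ff\) satisfies
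\begin{equation}\label{eq:recover}
 (\oa\ob)(\oa\ob)S^{d-1}w=(\oa\ob)S^{d-1}(\oa\ob)w\qquad\text{for all }d\geq1,
\end{equation}
then \(w\in\oa\Fock_s\).
\end{lemma}

\begin{proof}
Fix a prime \(k>\deg w\) with \(q_1^k,q_2^k\neq1\). By (M2), \(\ob S^{d-1}\oa\) is multiplication by a polynomial \(Q_d\) in the power sums. Put \(g_d:=\ob S^{d-1}w\). Equation \eqref{eq:recover} says that \(Q_1g_d=Q_dg_1\). The polynomial \(Q_1\) is a nonzero linear form in the \(p_1^{(\alpha)}\). It does not divide \(Q_k\), which contains the monomial \(p_k^{(1)}\). So there is a \(g\) with \(g_d=Q_dg\) for all \(d\).

Put \(\xi:=w-\oa g\). By \eqref{eq:bff}, \(\Xc(\xi)\) has no positive powers of \(z\). Its total degree is less than \(k\), so it involves no \(p_k^{(\alpha)}\). On the other hand,
\[
 \Xc(\xi)=\sum_{\varnothing\neq I\subset\{1,\dots,m\}}f_I\prod_{\alpha\in I}\Gamma_\alpha(q_3^{n_{I,\alpha}}z)
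\]
for certain integers \(n_{I,\alpha}\). Here \(f_I\in\Fock_s[z^{-1}]\) is the image of \(\xi_{|I|}\) under an invertible operator that preserves the total degree.

If \(\xi\neq0\), choose \(I\) of maximal size with \(f_I\neq0\). The operator \(\prod_{\alpha\in I}\partial_{\alpha,k}\) kills the other terms and multiplies this term by a nonzero multiple of \(z^{k|I|}\). But it kills \(\Xc(\xi)\), a contradiction.
\end{proof}

We shall also use an elementary fact. The cokernel of a nonsingular polynomial matrix \(\Mi(x)\) is killed by a scalar polynomial \(g(x)\) exactly when \(g\Mi^{-1}\) is a polynomial. Thus, for a companion matrix,
\begin{equation}\label{eq:pole}
 \text{the largest Jordan block at }c\text{ has size equal to the order of the pole of }\Mi^{-1}\text{ at }c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
Let \(\Psi\colon W_s\to W^\ff\) be a graded isomorphism that commutes with \(L\) and \(S\).

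\emph{The case \(q_1,q_2\neq1\).} The map \(\Psi\) commutes with \(\oa\ob=S-q_3L^{-1}SL\). By (M2), the \(P_{d,0}\) commute on the free module \(F\), and hence on \(F_s\). So every element of \(\oa F_s\) satisfies \eqref{eq:recover}. By Lemma~\ref{lem:recover}, \(\Psi\oa=\oa\psi\) for a graded injection \(\psi\colon F_s\to\Fock_s\). It is bijective by dimension.

Then \(\Psi U=U\psi\), and the uniqueness in \eqref{eq:relation} gives \(\psi\Xh_k=\Xh_k^\ff\psi\). Thus \(\psi^{-1}(\ker\jmath_s)\) is a stable subspace of \(F_s\) that vanishes in degree zero. It is zero by \eqref{eq:cocyclic}. So \(\jmath_s\) is bijective, and part (i) gives \eqref{eq:range}.

\emph{The case \(q_1=1\) or \(q_2=1\).} Suppose that \eqref{eq:range} fails. Then \(c:=1/v_\alpha=q_3^N/v_\beta\) for some \(\alpha<\beta\) and \(N\geq1\). Let \(r\) be the number of pairs \((\gamma,k)\) with \(0\leq k\leq N\) and \(q_3^k/v_\gamma=c\). We compare the Jordan blocks at \(c\) in degree \(N\).

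Since all \(\Gamma_\gamma\) equal \(1\), we have
\[
 1-\sum_ky^k\Xh_k^\ff=\bigl(1-yv_m^{-1}D\eta_m(z)\bigr)\cdots\bigl(1-yv_1^{-1}D\eta_1(z)\bigr).
\]
Each factor is triangular, with diagonal entry \(1-yq_3^k/v_\gamma\) on \(z^{-k}\). Expand the inverse of the product. The denominator of each term is a product of these entries over distinct pairs \((\gamma,k)\), along which \(\gamma\) weakly decreases as \(k\) weakly increases. The pairs \((\alpha,0)\) and \((\beta,N)\) never occur together. By \eqref{eq:pole}, the blocks of \(\MM^\ff\) have size less than \(r\).

In the Fock space the modes of the \(\Xc^{(k)}(z)\) now commute, the zero modes are scalars, and the raising modes vanish. The same identities hold for the corresponding modes on \(F_s\), because \(\det\jmath\) is nonzero modulo \(q_1-1\) and modulo \(q_2-1\). By \eqref{eq:cocyclic}, the graded dual of \(F_s\) is a cyclic module over the polynomial ring on the lowering modes \(\Xc^{(k)}_d=[z^{-d}]\Xc^{(k)}(z)\), where \(1\leq k\leq m\) and \(d\geq1\). The two have the same Hilbert series, so the module is free of rank one.

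The block of \((1-\sum_ky^k\Xh_k)^{-1}\) from \(F_N\) to \(z^{-N}F_0\) is therefore a well-defined polynomial in these modes. Its coefficient of \((\Xc^{(1)}_1)^N\) is a nonzero multiple of
\[
 y^N\prod_{k=0}^N\prod_{\gamma=1}^m(1-yq_3^k/v_\gamma)^{-1}.
\]
By \eqref{eq:pole}, \(L\) has a block of size at least \(r\). This contradicts the existence of \(\Psi\).
\end{proof}

\section{Spectral formulas}\label{sec:spectrum}

The exterior powers of the dual tautological bundle of \(\mathcal M(m,n)\) act on \(F_n\). Together with \(L\), they also act on \(W_n\). We call their generalized joint eigenspaces \emph{weight spaces}. The eigenvalue at a fixed point records the multiset of contents of \(\bl\), and for \(W_n\) also \(c_a\). Characteristic polynomials commute with specialization. So, at every parameter, the dimension of a weight space is the number of fixed points with its eigenvalue.

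\subsection{Jordan blocks}

Order the boxes of each colour componentwise, and let boxes of different colours be incomparable. A finite antichain consists of addable corners of the tuple formed by all boxes strictly below one of its members. Thus \(w(c)\) is the supremum of the sizes of the antichains of content \(c\).

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
(i) \emph{Lower bounds.} The fibre of \(p^-\) over \(\bl\) is a projective space, with equivariant \(K\)-theory \(R[L]/\prod_a(L-c_a)\), where \(a\) runs over the addable corners. Restriction from \(W\) to this fibre is surjective. So \(L\) has blocks of size at least any integer \(r\leq w(c)\).

For \(\MM^\ff\), Lemma~\ref{lem:stable} shows that the three factors of \(\Mi\) preserve the Fock lattice. The block of \(\Mi^{-1}\) on \(z^0\Fock_s\) is \(\Yc(x)^{-1}\). For every \(\bl\), the commuting operators \(E_k\) have a joint eigenvector in \(\Fock_s\) on which
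\[
 \Yc(x)=\prod_{a\text{ addable}}(x-c_a)\Big/\prod_{b\text{ removable}}(x-q_3c_b).
\]
Let \(\bl\) consist of the boxes strictly below an antichain of \(r\) boxes of content \(c\). Every removable box has content \(q_1c\) or \(q_2c\), so the denominator vanishes only at \(c/q_2\) and \(c/q_1\). If \(q_1,q_2\neq1\), then \(\Mi^{-1}\) has a pole of order at least \(r\) at \(c\). Now use \eqref{eq:pole}.

\emph{Upper bounds.} Suppose first that \(q_1^i\neq q_2^j\) for all \(i,j\geq1\). Specialize only \(q_1,q_2\), and work over \(\C(v_1,\dots,v_m)\). Incomparable boxes then have distinct contents. A box of \(\bl\setminus\bmu\) and a box of \(\bmu\setminus\bl\) are always incomparable, so all weight spaces are lines. Thus \(L\) is diagonalizable, and by Theorem~\ref{thm:range}(i) so is \(\MM^\ff\). In a fixed degree, both are killed by
\begin{equation}\label{eq:annihilator}
 \prod_{\kappa}\prod_{\alpha}(x-\kappa/v_\alpha),
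\end{equation}
where \(\kappa\) runs over a finite subset of \(q_1^{\mathbb Z}q_2^{\mathbb Z}\subset\C^\times\). The factors that are not contents may be omitted. This identity holds over \(\C[v^{\pm1}]\), so it specializes to \(s\). At most one factor of each colour vanishes at \(c\), which gives the bound \(w(c)\).

Now suppose that \(q_1^i=q_2^j\) for some \(i,j\geq1\). If \(q_1,q_2\) are roots of unity, then \(w(c)=\infty\) for every eigenvalue \(c\). Otherwise distinct comparable boxes have distinct contents, so \(w(c)\) is the number of boxes of content \(c\). Over \(R\), both operators are killed in a fixed degree by \(\prod_b(x-c_b)\) for a finite set of boxes \(b\). This gives the bound again.

(ii) Fix a degree \(N\) and specialize \(q_1,q_2\). Let \(G\subset GL_m\) be the centralizer of the given framing weights, and let \(A\) be its complexified representation ring. Let \(W^G\) be defined like \(W_N\), with \(G\) in place of the framing torus. The projective bundle theorem gives \(W^G\otimes_A\C[v^{\pm1}]=W_N\). Since \(\C[v^{\pm1}]\) is free of finite rank over \(A\), the module \(W^G\) is finitely generated and projective.

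Let \(\widehat A\) be the completion of \(A\) at the given weights. The polynomial \eqref{eq:annihilator} is a product of the polynomials \(g=\prod_{\alpha\in I}(x-\kappa/v_\alpha)\), where \(I\) runs over the classes of colours with equal weights. By hypothesis these factors are pairwise coprime modulo the maximal ideal. Hence \(W^G\otimes_A\widehat A\) is a direct sum of modules over the rings \(\widehat A[x]/(g)\).

The non-leading coefficients of \(g\) are part of a coordinate system on \(\operatorname{Spec}A\), so \(\widehat A[x]/(g)\) is a regular local ring. The corresponding summand is free over \(\widehat A\), and so has maximal depth. By the Auslander--Buchsbaum formula it is free over \(\widehat A[x]/(g)\). Its specialization is free over \(\C[x]/(x-c)^{|I|}\), and \(|I|=w(c)\) whenever the summand is nonzero.
\end{proof}

\subsection{Fully degenerate modules}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
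Condition \eqref{eq:range} holds, so we identify \(\Fock_s\) with \(F_s\) and omit \(s\). Identify a translated box \(r\) with its first vertex, and put \(r^+:=r+(1,1)\). This vertex has content \(q_3c_r\).

The paths of a tuple have the same order at both ends. At the common vertex of a tangent tuple they therefore touch without crossing. That vertex is an addable corner of one path, and it is \(r^+\) for a removable corner \(r\) of the other.

The multiset of contents determines the number of paths through each edge. For a disjoint or tangent tuple \(\bl\), these numbers and the ends of the paths determine \(\bl\). Its addable corners also have distinct contents. So the weight spaces \(F_\bl\) and \(W_{\bl,a}\) are lines. Restriction to the fixed point \(\bl\) kills the other weight spaces and sends \(1\) to \(1\), so it is injective on \(F_\bl\).

Call \((\bl,a)\) \emph{good} if no vertex other than \(a\) lies on two paths. The good pairs index the eigenvalues in the theorem. Adding the box \(r\) replaces the vertex \(r\) of one path by \(r^+\). Hence \((\bmu-r,r)\) is good exactly when \(\bmu\) is disjoint or is tangent at \(r^+\). Put
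\[
 M':=\bigoplus_{\bl\text{ disjoint}}F_\bl,\qquad
 W':=\bigoplus_{(\bl,a)\text{ good}}W_{\bl,a}.
\]

Let \(w\) span a good line \(W_{\bmu-r,r}\), with \(|\bmu|=n\). The maps \(\ob\) and \(S\) are \(F_n\)-linear, so \(\ob w\in F_\bmu\) and \(Sw\in\bigoplus_aW_{\bmu,a}\). By Lemma~\ref{lem:shift}(i),
\begin{equation}\label{eq:push}
 (L-q_3c_r)\,Sw=\ou\ob w .
\end{equation}

Suppose that \(\bmu\) is tangent, and let \(a\) be its addable corner at \(r^+\). The left side of \eqref{eq:push} restricts to zero at the fixed point \((\bmu,a)\). Hence \(\ob w=0\), and \(Sw\) spans \(W_{\bmu,a}\).

Suppose that \(\bmu\) is disjoint. Then no addable corner has content \(q_3c_r\), so \(\ob w\neq0\). All pairs \((\bmu-r,r)\) and \((\bmu,a)\) are good, and Lemma~\ref{lem:shift}(iv) gives
\[
 \bigoplus_aW_{\bmu,a}=\bigoplus_{j=1}^mL^j\oa F_\bmu\oplus\bigoplus_rSW_{\bmu-r,r}.
\]

The two cases together show that
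\[
 W'_n=\bigoplus_{j=1}^mL^j\oa M'_n\oplus SW'_{n-1}\quad(n\geq0),\qquad
 \ob W'_{n-1}=M'_n\quad(n\geq1).
\]
Thus \(W'\) is preserved by \(L\), \(S\) and \(S^*\). The maps \(\ob,\ep\) send it to \(M'\), and the maps \(\oa\) and \(\od=S^*L^{m+1}\oa\) send \(M'\) to \(W'\). By Lemma~\ref{lem:stable}, \(M'\) is stable. The same two formulas show that the \(P_{d,j}\) generate \(M'\) from \(1\), so \(M'=M\).

The isomorphism \(\Theta\) maps \((M[z^{-1}])^m\) into \(W'\), and the dimensions agree in each degree. On \(W'\) the operator \(L\) is diagonal with the stated eigenvalues.
\end{proof}

\subsection{Examples in rank two}\label{sec:ranktwo}

Let \(m=2\), and consider total degree one.

\paragraph{Failure of conjugacy.}
Let \(v_1=v_2=1\) and \(q_1=q_2^{-1}=q\), where \(q\) is not a root of unity. Both \(L\) and \(\MM^\ff\) have the characteristic polynomial \((x-q)^2(x-q^{-1})^2(x-1)^2\). By Theorem~\ref{thm:jordan}(ii), \(L\) has three Jordan blocks of size two.

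The matrix \(\MM^\ff\) commutes with the exchange of the two alphabets. On the odd vector \(p_1^{(1)}-p_1^{(2)}\), the operators \(\Xh^\ff_1\) and \(\Xh^\ff_2\) act by \(q+q^{-1}\) and \(-1\). So \(q\) is a simple eigenvalue on both the odd and the even part. The two operators are not conjugate, although their largest Jordan blocks agree when all degrees are taken together.

\paragraph{An additional eigenvalue.}
Let \(v_1=1\) and \(v_2=q_1q_2\), with \(q_1,q_2\) multiplicatively independent. The part of \(M\) of degree one is spanned by \(p_1^{(1)}+q_3p_1^{(2)}\). The tuple \((\varnothing,(1))\) is disjoint and gives the eigenvalues \(1\), \(q_3/q_1\) and \(q_3/q_2\). The tuple \(((1),\varnothing)\) is tangent and gives the fourth eigenvalue \(q_3\). This is not the content of an addable corner of a disjoint tuple of size one.

\begin{thebibliography}{FFJMM}

\bibitem[BCS]{BCS} J.-E. Bourgine, L. Cassia and A. Stoyan, \emph{Generalized Macdonald functions and quantum toroidal \(\mathfrak{gl}(1)\) algebra}, arXiv:2508.19704.

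\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Instanton moduli spaces and \(W\)-algebras}, arXiv:1406.2381.

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum continuous \(\mathfrak{gl}_\infty\): tensor products of Fock modules and \(W_n\) characters}, arXiv:1002.3113.

\bibitem[GLR]{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Matrix polynomials}, Academic Press, 1982.

\bibitem[H]{H} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[J]{Jiang} Q. Jiang, \emph{Derived projectivizations of complexes}, arXiv:2202.11636.

\bibitem[JLZ]{JLZ} Q. Jiang, W.-P. Li and Y. Zhao, \emph{Instantons on the blown-up surface and the affine vertex algebra}, arXiv:2511.18959.

\bibitem[Mi1]{M} R. Mickler, \emph{Nazarov--Sklyanin Lax operators at higher rank}, arXiv:2611.20373.

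\bibitem[Mi2]{M2} R. Mickler, \emph{The \(R\)-matrix for Nazarov--Sklyanin Lax operators}, arXiv:2612.45347.

\bibitem[MM]{MM} R. Mickler and A. Moll, \emph{Spectral theory of the Nazarov--Sklyanin Lax operator}, arXiv:2211.01586.

\bibitem[Na1]{Nak1} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

\bibitem[Na2]{Nak2} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, arXiv:math/0311058.

\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, \emph{Lax operator for Macdonald symmetric functions}, Lett. Math. Phys. 105 (2015).

\bibitem[Ne1]{N1} A. \Negut, \emph{The q-AGT-W relations via shuffle algebras}, Comm. Math. Phys. 358 (2018).

\bibitem[Ne2]{N2} A. \Negut, \emph{Hecke correspondences for smooth moduli spaces of sheaves}, arXiv:1804.03645.

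\bibitem[Ne3]{N3} A. \Negut, \emph{\(W\)-algebras associated to surfaces}, arXiv:1710.03217.

\bibitem[O]{O} Y. Ohkubo, \emph{Kac determinant and singular vector of the level \(N\) representation of Ding--Iohara--Miki algebra}, arXiv:1706.02243.

\end{thebibliography}

\end{document}
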